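# Strong-weak-coupling duality beyond perturbation theory and hyperscaling in the two-dimensional Φ⁴ field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalized coupling $g$ of the continuous 2D $\Phi^4$ model is shown to satisfy $cu/(1+u)\le g\le\min(u,32\pi)$ for every value of the dimensionless bare coupling $u$, where $c>0$ is an absolute constant. Thus hyperscaling holds: every infrared limit $g^*$ is finite and nonzero. The $S$-duality between this model and the lattice Ising model, so far known through truncated series, is proved to be the inversion $g\to1/g$ up to a bounded factor over the whole range of couplings. The proof rests on a lower bound for the four-point function in terms of two independent random walks, and on a crossing estimate which is uniform in the lattice spacing.

## I. INTRODUCTION

The renormalized coupling $g$ of a 2D scalar theory is expected to reach its fixed point $g^*$ along two branches. The weak-coupling branch $g_1$ belongs to the continuous $\Phi^4$ model and starts from zero. The strong-coupling branch $g_2$ belongs to the lattice Ising model and starts from infinity. Jug and Shalaev [1] studied the second branch in a variable $s$ on which the Kramers-Wannier (KW) transformation acts as $s\to1/s$. Shalaev [2] then defined an $S$-duality $f:g_1\leftrightarrow g_2$ by pairing the points of the two branches which have the same $s$.

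That construction yields a few terms of a series at $s=0$. It assumes that the weak branch ends at a finite nonzero $g^*$ as $s\to1$, and the series cannot decide this. Indeed, Calabrese et al. [3] argued that the beta-function is nonanalytic at $g^*$. They suggested that this explains the difference between the resummed five-loop value $15.39(25)$ and the Ising value $14.697$.

Rigorous results are as follows. Glimm and Jaffe [4] bounded $g$ from above. Brydges, Fröhlich and Sokal [5] bounded it from below at small bare coupling. Aizenman [6] established hyperscaling for 2D Ising systems from the fact that paths in the plane have to cross. Later work gave emergent planarity for finite-range Ising models [7] and a random-current representation of the lattice $\Phi^4$ model [8]. A recent preprint [9] obtains conformal universality for small perturbations of the Ising model. These results on the critical region concern a fixed lattice interaction. In the continuum limit the interaction per site tends to zero, so two paths can cross without interacting. To our knowledge, no lower bound on $g$ near the critical point of the continuous model has been published.

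Here we prove such a bound. Let $u$ be the bare coupling in units of the correlation length, so that $u\to\infty$ is the critical limit. *There are absolute constants $c,C>0$ such that, for all $0<u<\infty$,*

$$c\,\frac{u}{1+u}\le g_1(u)\le\min(u,32\pi),\tag{1.1}$$

*and every pair of $S$-dual couplings satisfies*

$$c\le g\,f(g)\le C.\tag{1.2}$$

We neither assume nor prove that the branches are monotone. Accordingly $f$ is understood as a correspondence, and Eq. (1.2) holds for all of its values.

Section II contains the definitions, the upper bounds and some estimates of the two-point function. In Sect. III the four-point function is bounded below by means of two independent walks. In Sect. IV we show that a walk which reaches a set has a comparable chance of spending a substantial time there. Eqs. (1.1) and (1.2) are derived in Sect. V and discussed in Sect. VI.

## II. CORRELATION LENGTH AND COUPLING CONSTANT

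Consider on $\mathbb Z^2$ the action

$$S=\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_x\Big(\frac b2\phi_x^2+\frac{\lambda}{24}\phi_x^4\Big),\qquad b=\lambda\Big(\nu-\frac12D_\lambda(0)\Big).\tag{2.1}$$

Here $0<\lambda\le1$, $D_\mu=(-\Delta+\mu)^{-1}$, and $\nu$ is the Wick-ordered mass parameter. The infinite-volume state is the limit of boxes with $\phi=0$ outside. Let $G$ be the two-point function and $U_4$ the connected four-point function. We work in the symmetric phase, $\chi<\infty$, and put

$$\chi=\sum_xG(x),\qquad \xi^2=\frac1{4\chi}\sum_x|x|^2G(x),\qquad g=\frac{\sum_{x,y,w}|U_4(0,x,y,w)|}{\chi^2\xi^2}.\tag{2.2}$$

The continuous model is obtained by letting $\lambda\to0$ with $\lambda\xi^2\to u$. We write $g_1(u)$ for any limit point of $g$ along such a sequence.

Eq. (2.2) also applies to the square-lattice Ising model with coupling $J<J_c$. We write $g_2(u)$ for its value of $g$ when its correlation length satisfies

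$$\xi^2=\frac{3u}{8\pi}\equiv\frac{s}{(1-s)^2},\qquad0<s<1.\tag{2.3}$$

The duality $f$ pairs $g_1(u)$ with $g_2(u)$. This is the matching of Ref. [2], whose series are written for the rescaled coupling $3g/8\pi$.

We use the Griffiths and FKG inequalities and the following known results (see [10] for a review). The sup-norm is denoted by $\|\cdot\|$.

**(a)** For an Ising ferromagnet [6],

$$-U_4(x_1,x_2,x_3,x_4)=2G(x_1,x_2)G(x_3,x_4)\,\mathbb P(x_1\leftrightarrow x_3).\tag{2.4}$$

The probability refers to the sum of two independent random currents with sources $x_1,x_2$ and $x_3,x_4$. By the Simon-Griffiths approximation [11], the consequence $0\le-U_4\le2G(x_1,x_2)G(x_3,x_4)$ holds for Eq. (2.1) too. In particular $0\le-\partial G/\partial b\le G*G$, so $\chi$ and $\xi$ are continuous in $b$, and $\chi$ takes all positive values.

**(b)** The model (2.1) obeys the skeleton inequalities [5]

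$$|U_4(x_1,\dots,x_4)|\le\lambda\sum_w\prod_iG(x_i-w),\qquad g\ge\frac{\lambda\chi^2}{\xi^2}\Big(1-\frac32\lambda\sum_xG(x)^2\Big),\tag{2.5}$$

and the infrared bound $0\le\hat G(p)\le(4-2\cos p_1-2\cos p_2)^{-1}$ [12].

**(c)** In both models $G(y)\le G((0,\|y\|))\le C\chi/\|y\|^2$ [13].

**(d)** In both models $\chi(k)=\sum_xG(x)\cosh kx_1$, $k\ge0$, is finite precisely on an interval $[0,m)$ with $m>0$. This follows by iterating Simon's inequality [14]: if $\chi(k)<\infty$, its boundary sum for a large box, weighted by $e^{kx_1}$, is less than one, and it remains so for a slightly larger $k$. Hence $\chi(k)\to\infty$ as $k\uparrow m$.

**(e)** In both models $\sum_{x_2}G((n,x_2))=\int q^{|n|}d\rho(q)$ for a positive measure $\rho$ on $[0,e^{-m}]$ [10,12].

### Upper bounds

Put $\zeta=(1+q)/(1-q)$ in (e). Then $\chi=\int\zeta\,d\rho$, $\chi(1+4\xi^2)=\int\zeta^3d\rho$ and $\hat G(\pi,0)=\int\zeta^{-1}d\rho$. This gives the first of the inequalities

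$$\xi\le1/m,\qquad\chi\le\xi^2+\tfrac14.\tag{2.6}$$

The second, for the model (2.1), follows from the Schwarz inequality and $\hat G(\pi,0)\le1/4$.

Next, take the geometric mean of the bounds in (a) for two different pairings. Young's inequality gives

$$\sum|U_4|\le2\,\|G^{1/2}*G^{1/2}\|_2^2\le2\Big(\sum G^{2/3}\Big)^3.$$

Hölder's inequality with the weight $1+|x|^2/4\xi^2$ then yields, for both models,

$$g\le\frac8{\xi^2}\sum_x\Big(1+\frac{|x|^2}{4\xi^2}\Big)^{-2}\le C(1+\xi^{-2}).\tag{2.7}$$

The middle expression tends to $32\pi$ as $\xi\to\infty$. Eq. (2.5) also gives $g\le\lambda\chi^2/\xi^2$. Together with Eq. (2.6), this proves the upper bound in Eq. (1.1).

### Small bare coupling

In this regime we follow Ref. [5]. The equation of motion reads

$$(-\Delta+M^2)G(x)=\delta_{x0}+\frac\lambda6|U_4(x,x,x,0)|,\qquad M^2=\lambda\nu+\frac\lambda2\big(G(0)-D_\lambda(0)\big).\tag{2.8}$$

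Its last term is at most $(\lambda^2/6)\,G^3*G$. The infrared bound and $\hat G\le\chi$ imply $\sum G^2\le C\chi$ and, by the Hausdorff-Young inequality, $\sum G^3\le C\chi$. With (c) they also give $\sum|x|^2G^3\le C\chi^2$. Summing Eq. (2.8) against $1$ and against $|x|^2$, we find

$$\chi^{-1}\le M^2\le\chi^{-1}+C\lambda^2\chi,\qquad M^2\xi^2\le1+C\lambda^2\chi(\chi+\xi^2).\tag{2.9}$$

In particular $M^2>0$, so Eq. (2.8) implies $G\ge D_{M^2}$. By Eqs. (2.5) and (2.9) there is an absolute $\varepsilon_0>0$ such that

$$\xi^2\le2\chi\quad\text{and}\quad g\ge\lambda\xi^2/8\qquad\text{if }\lambda\chi\le\varepsilon_0.\tag{2.10}$$

### Short-distance bounds at larger coupling

Suppose now that $\lambda\chi\ge\varepsilon_0$. We first show that $\nu$ is bounded.

Increase $\nu$ until $\lambda\chi=\varepsilon_0$. At that point $M^2\le C\lambda$, hence $G(0)\ge D_{M^2}(0)\ge D_\lambda(0)-C$, and Eq. (2.8) gives $\nu\le C$. The original $\nu$ obeys the same bound.

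For a lower bound we use the theorem of Glimm, Jaffe and Spencer [15]. At some value $\nu=-\nu_0$, the pressure of the continuous model in a field $h$ satisfies $p(h)-p(0)\ge c|h|$. The pressure may be computed with half-Dirichlet conditions, for which the lattice approximation converges in each box [16].

Suppose that $\lambda\chi$ stayed bounded along a sequence with $\lambda\to0$ and $\nu\le-\nu_0$. By the Griffiths inequalities, the integrated field $X$ of the continuous model at $\nu=-\nu_0$ would have bounded variance per unit area. Newman's inequality $\langle e^{hX}\rangle\le e^{h^2\langle X^2\rangle/2}$ [17] would then give $p(h)-p(0)\le Ch^2$, a contradiction. By Eq. (2.6), every sequence defining $g_1(u)$ therefore has $\nu\ge-\nu_0$ eventually.

It remains to treat the domain

$$\varepsilon_0\le\lambda\chi<\infty,\qquad-\nu_0\le\nu\le C.\tag{2.11}$$

*In this domain*

$$D_{C\lambda}(x)\le G(x)\le D_\lambda(x)+C.\tag{2.12}$$

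To see this, let $\bar\phi$ be the average of $\phi$ over a square of side $\ell_0=\lfloor\lambda^{-1/2}\rfloor$. Take $\nu=-\nu_0$ on a torus made of $n^2$ such squares. Let $Z_h$ be the Wick-ordered partition function in the field $h=\ell_0^{-2}$, divided by the free one with mass $\sqrt\lambda$.

For $n=1$, Nelson's estimate gives $Z_h\le C$ uniformly in the lattice spacing [16,18]. The transfer matrix $\mathsf T$ is positive, so $\operatorname{Tr}\mathsf T^{n\ell_0}\le(\operatorname{Tr}\mathsf T^{\ell_0})^n$. We use this in both directions. Since the free energy per square of the free field changes only by $O(1)$ with $n$, we get $Z_h\le C^{n^2}$. Jensen's inequality gives $Z_0\ge C^{-n^2}$, and FKG gives $\langle e^{\bar\phi}\rangle^{n^2}\le Z_h/Z_0$. Thus $\langle\bar\phi^2\rangle\le C$. By the Griffiths inequalities, this bound passes to our state for all $\nu\ge-\nu_0$.

It follows that $\int_{|p|\le\sqrt\lambda}\hat G\le C$. Using the infrared bound for the other momenta, we obtain $\int(\hat G-\hat D_\lambda)_+\le C$. So $G(0)\le D_\lambda(0)+C$ and $M^2\le C\lambda$, which proves the left half of Eq. (2.12). That half gives $G(0)\ge D_\lambda(0)-C$. Hence $\int|\hat G-\hat D_\lambda|\le C$, which proves the right half.

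## III. RANDOM WALKS AND THE FOUR-POINT FUNCTION

Let $W_{vv'}$ be the measure on nearest-neighbour paths from $v$ to $v'$ in which each visit to a site has a holding time $\tau_j>0$ with weight $e^{-4\tau_j}d\tau_j$. Equivalently, it is the law of the walk with generator $\Delta$ from $v$, restricted to end at $v'$ and integrated over its duration.

The local time $t_y$ of a path is the total time it spends at $y$. We write $|t|=\sum t_y$ and $t\cdot t'=\sum t_yt'_y$. A subscript $V\ge0$ means that $\frac12V\cdot\phi^2$ has been added to the action. The representation of Brydges, Fröhlich and Spencer [19] is

$$G_V(v,v')=\int dW_{vv'}\,z_V(t),\qquad z_V(t)=e^{-b|t|-V\cdot t-\lambda t\cdot t/6}\big\langle e^{-\lambda t\cdot\phi^2/6}\big\rangle_V.\tag{3.1}$$

We put $z=z_0$. The definition implies

$$z_V(t+t')=z_V(t)\,z_{V+\lambda t/3}(t').\tag{3.2}$$

Cut a path at $n$ marked times and sum over the pieces, starting with the last. Since $G_V\le G$, the time $t(Q)$ spent in a set $Q$ satisfies

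$$\int dW_{vv'}\,z_V(t)\,t(Q)^n\le n!\sum_{y_1,\dots,y_n\in Q}G(v,y_1)G(y_1,y_2)\cdots G(y_n,v').\tag{3.3}$$

We call the probability measure $z\,dW_{vv'}/G(v,v')$ the walk from $v$ to $v'$. *If $t,t'$ are the local times of independent walks from $x_1$ to $x_2$ and from $x_3$ to $x_4$, then*

$$|U_4(x_1,x_2,x_3,x_4)|\ge2G(x_1,x_2)G(x_3,x_4)\;\mathbb E\big[1-e^{-\lambda t\cdot t'/2}\big].\tag{3.4}$$

To first order in $\lambda$ this is an equality.

It suffices to prove Eq. (3.4) in a finite box. Indeed, the finite-volume weights converge and are at most $e^{|b||t|}$, while Eq. (3.3) with $n=1$, $Q=\mathbb Z^2$ bounds the mean duration. The walks therefore converge in total variation.

We locate the walk inside the random currents of the Simon-Griffiths approximation. These currents were studied in Refs. [8,20], and the device of pairing links at random is taken from Ref. [21].

*Step 1: the walk in terms of links.* Expand each factor $e^{\phi_x\phi_y}$ in $\langle\phi_{x_1}\phi_{x_2}\rangle$. An edge $e$ then carries $n_e$ labelled links with weight $1/n_e!$. Count each source as one more link end. A site with $2k$ ends has the weight

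$$\int\phi^{2k}e^{-F(\phi^2)}d\phi=(2k-1)!!\int e^{-F(\phi^2+2\tau_1+\dots+2\tau_k)}\,d\phi\,d\tau_1\cdots d\tau_k,\tag{3.5}$$

where $F(\phi^2)=(4+b)\phi^2/2+\lambda\phi^4/24$. The identity follows from $k$ integrations by parts.

Pair the $2k$ ends uniformly, and give the pairs times $\tau_j$ distributed according to the right-hand side. Equivalently, choose $R$ with density proportional to $R^{2k}e^{-F(R^2)}$, and let $(2\tau_1,\dots,2\tau_k,\phi^2)/R^2$ be an independent Dirichlet$(1,\dots,1,\frac12)$ vector.

Following the pairs from $x_1$ produces a path to $x_2$ with holding times. Fix this path, and suppose that it uses the edge $e$ exactly $j_e$ times. The choice of its labelled links changes $1/n_e!$ to $1/(n_e-j_e)!$. By Eq. (3.5), the sum over all remaining data is the partition function with $F(\phi_x^2)$ replaced by $F(\phi_x^2+2t_x)$. After normalization this is $e^{-4|t|}z(t)$. Hence the path is the walk from $x_1$ to $x_2$.

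*Step 2: the Ising approximation.* Replace each site by $N$ Ising spins with sum $\Sigma$ and weight $e^{\theta\Sigma^2/2N}$, where

$$\phi=\alpha N^{-3/4}\Sigma,\qquad\alpha^4=2/\lambda,\qquad\theta=1-(4+b)\alpha^2N^{-1/2}.$$

As $N\to\infty$, all moments of $\phi$ and the finite-volume partition function converge to those of Eq. (2.1), the single-site measures being normalized [11]. So the law of $(n_e)$ converges to that in Step 1.

Expand also $e^{\theta\Sigma^2/2N}$ into internal links. Every end is now placed on one of the $N$ spins, and every spin must carry an even number of ends. Forgetting the labels, and the links from a spin to itself, gives the usual random current. Pair the ends at each spin uniformly and follow the pairs from the first source. The resulting path lies in the cluster of that source.

Given $(n_e)$, different sites are independent. Consider one with $2k$ external ends and $r$ internal links. It has three properties.

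(i) The number $r$ is Poisson with mean $\theta\Sigma^2/2N$, where $\Sigma$ has the single-site law biased by $\Sigma^{2k}$. Therefore $r/\sqrt N\to R^2/2\alpha^2$ in law.

(ii) Given $r$, a pairing of all $2k+2r$ ends, together with a placement of the pairs on spins, has probability proportional to $\prod_i1/(2m_i-1)!!$. Here $m_i$ is the number of pairs on spin $i$. So the pairing is uniform, and it joins the external ends by $k$ chains in a uniform way. If the chains use $j_1,\dots,j_k$ internal links and $q$ links are left over, the probability is proportional to $(2q-1)!!/(2^qq!)\sim(\pi q)^{-1/2}$. Thus $(j_1,\dots,j_k,q)/r$ tends to the Dirichlet vector of Step 1.

(iii) The placement has a density, with respect to independent uniform placements, which is at most the inverse probability that these are all distinct. This is bounded when $r=O(\sqrt N)$. The number of coincidences is therefore bounded in probability.

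By (i)–(iii), the numbers of distinct spins visited at the sites $x$, divided by $\sqrt N$, converge jointly in law to $t_x/\alpha^2$. By symmetry the visited sets are uniform and independent, given their sizes. For two independent currents, the probability that the two paths share no spin thus tends to

$$\mathbb E\prod_xe^{-t_xt'_x/\alpha^4}=\mathbb E\,e^{-\lambda t\cdot t'/2}.$$

A shared spin connects the sources. Summing Eq. (2.4) over the source spins and letting $N\to\infty$ proves Eq. (3.4).

## IV. LOCAL TIME OF A SINGLE WALK

Eq. (3.4) is useful only if the walks spend a time of order $1/\lambda$ near a crossing. This has to be shown at the crossing itself, which need not be a typical point of either walk.

We work in the domain (2.11). Let $\varepsilon\le1$ be a small constant, fixed at the end of this section. Until then no constant $c$ or $C$ depends on it. Put $\Lambda=1+\ln(1/\varepsilon)$. For $\lambda\le\varepsilon$, choose a power of two $\ell$ with $\varepsilon/4<\lambda\ell^2\le\varepsilon$.

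Divide the lattice into blocks $B_i=\ell i+\{0,\dots,\ell-1\}^2$, and let $B_i^{(n)}$ be the union of the $B_j$ with $\|j-i\|\le n$. Define

$$K_i(t)=\max_Q\frac{t(Q)}{\ell\,r_Q},\qquad E(t)=\sum_a\Big(\sum_yt_yt_{y+a}\Big)^2,\tag{4.1}$$

where $Q$ runs over the dyadic subsquares of $B_i$ and $r_Q$ is the side of $Q$.

A path with local time $\tau$ is called *good at $i$* if it stays in $B_i^{(2)}$ and

$$\ell^2\le|\tau|\le2\ell^2,\qquad\max_jK_j(\tau)\le L,\qquad E(\tau)\le L\ell^6.\tag{4.2}$$

The absolute constant $L\ge1$ is chosen below. A block $i$ is *thick* for $t$ if $t\ge\tau$ for some path good at $i$. Let $\mathcal H$ be the set of blocks visited by a walk, and $\mathcal T$ the set of its thick blocks.

*For the walk from $0$ to $x$ with $\|x\|\ge3\ell$, and for every set of blocks $\mathcal A$,*

$$\mathbb P(\mathcal H\cap\mathcal A\ne\emptyset)\le C\,\mathbb P(\mathcal T\cap\mathcal A\ne\emptyset).\tag{4.3}$$

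The proof needs an upper and a lower bound for the weight of a piece of path.

### Large local times

There is $c_1>0$ such that, for all $V\ge0$, all $v,v',i$ and all $K\ge\Lambda/c_1$,

$$\int dW_{vv'}\,z_V(t)\,\mathbf 1\{K_i(t)>K\}\le C\Lambda\,e^{-c_1K/\Lambda}.\tag{4.4}$$

Indeed, let $Q$ have side $r=2^{-j}\ell$, and put $\Lambda_j=(j+1)\Lambda$. Eq. (2.12) gives $\sum_{y\in Q}G(v,y)^n\le Cr^2\Lambda_j^n$ for $n=1,2$ and any $v$. Apply the Schwarz inequality to the last sum in Eq. (3.3). This bounds the $n$th moment of $t(Q)$ by $n!\,\Lambda_j(Cr^2\Lambda_j)^n$ for every $n\ge1$. Hence

$$\int dW_{vv'}\,z_V(t)\Big(e^{t(Q)/(2Cr^2\Lambda_j)}-1\Big)\le\Lambda_j.$$

With $c_1=1/2C$, the paths with $t(Q)>K\ell r$ have weight at most

$$2\Lambda_j\exp\Big(-\frac{c_1K}{\Lambda}\,\frac{2^j}{j+1}\Big).$$

Summing over the $4^j$ squares and over $j\ge0$ gives Eq. (4.4).

### Good paths

Let $v,v'\in B_i^{(1)}$, and let $K_j(t)\le K$ for $\|j-i\|\le2$. Then

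$$\int_{\text{good at }i}dW_{vv'}\;z_{\lambda t/3}(\tau)\ge c\,e^{-L\varepsilon K}.\tag{4.5}$$

To prove this, restrict $W_{vv'}$ to paths which stay in $B_i^{(2)}$ and have duration in $[\ell^2,2\ell^2]$. By the usual lower bound on the Dirichlet heat kernel, the restricted measure $W^*$ has mass at least an absolute $c_0>0$. Since $W^*\le e^{2-|\tau|/\ell^2}W_{vv'}$, its local-time moments are bounded by chains of free propagators

$$D(y)\equiv D_{\ell^{-2}}(y)\le C\Big(1+\ln_+\frac{\ell}{1+|y|}\Big).$$

We claim that, for large $L$, each of the following four conditions fails on a set of $W^*$-mass at most $C/L$.

1. $\max_jK_j(\tau)\le L$. This is the proof of Eq. (4.4), with $D$ in place of $G$ and $\Lambda=1$.

2. $E(\tau)\le L\ell^6$. Here $E$ is a sum of $\tau_{y_1}\tau_{y_2}\tau_{y_3}\tau_{y_4}$ over $O(\ell^6)$ quadruples with $y_1-y_2=y_3-y_4$. Each term has integral at most a bounded sum of products of five propagators. Fixing any two points leaves $O(\ell^2)$ quadruples, and $\sum D^5\le C\ell^2$. Hölder's inequality gives $\int E\,dW^*\le C\ell^6$.

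3. $t\cdot\tau\le LK\ell^2$. Within $B_i^{(2)}$, a disc of radius $r\ge1$ has $t$-mass at most $CK\ell r$. Summing over dyadic annuli around $v$ and $v'$ gives
$$\int t\cdot\tau\,dW^*\le C\sum_{y\in B_i^{(2)}}D(v-y)\,t_y\,D(y-v')\le CK\ell^2.$$

4. $\tau\cdot\tau\le2|\tau|D(0)+L\ell^2$.

For the last condition we use Varadhan's dyadic argument [22]. Let $P_T\le C/(1+T)$ be the heat kernel. For a free walk of duration $T\le\ell^2$, the mean of $\tau\cdot\tau$ is at most

$$2T\int_0^TP_\vartheta(0)\,d\vartheta\le2T\big(D(0)+C\big).$$

Seen from the midpoint, the two halves of the walk are independent. Their overlap has second moment at most $C(\sum D_{1/T}^2)^2\le CT^2$. So the standard deviation of $\tau\cdot\tau$ obeys $\sigma(T)\le\sqrt2\,\sigma(T/2)+CT$. Since also $\sigma(T)\le T^2$, we get $\sigma(T)\le CT$.

Under $W^*$, at a given duration $T$, each half of the path has density at most $C/\ell^2$ with respect to a free walk. The overlap of the two halves has integral at most

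$$\int_{\ell^2}^{2\ell^2}dT\int_0^T\min(\vartheta,T-\vartheta)\,P_\vartheta(0)\,P_{T-\vartheta}(v-v')\,d\vartheta\le C\ell^2.$$

The Chebyshev and Markov inequalities now prove the claim for condition 4.

Fix $L$ so that all four conditions hold on a set of mass at least $c_0/2$. These paths are good. On them, the Jensen and Griffiths inequalities applied to Eq. (3.1) give

$$-\ln z_{\lambda t/3}(\tau)\le\Big(b+\frac\lambda6G(0)+\frac\lambda3D(0)\Big)|\tau|+\frac{L\varepsilon}6+\frac{L\varepsilon K}3.$$

We have $G(0)\le D_\lambda(0)+C$ and $D(0)\le D_\lambda(0)$. The divergent terms cancel against the counterterm in $b$, because $\frac16+\frac13=\frac12$. The bracket is thus at most $C\lambda$, and Eq. (4.5) follows.

### Replacing a piece of the walk

We now prove Eq. (4.3). Let $\mathcal A\ne\emptyset$, let $d(j)$ be the sup-distance from $j$ to $\mathcal A$, and put $K_*=\Lambda/c_1$. Let $\Gamma_i\subset B_i^{(1)}$ be the ring of sites at sup-distance $\ell$ from $B_i$.

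A *cut at $i$* removes the part of a path between its first arrival in a set $X$ and the end of its last visit to a set $Y$, when these occur in that order. We use three types of cut:

$$(X,Y)=(B_i,B_i),\quad(B_i,\Gamma_i),\quad(\Gamma_i,B_i).$$

The remainder consists of the two outer pieces, with total local time $t^o$, and of the endpoints $v\in X$, $v'\in Y$ of the removed piece. Any path from $v$ to $v'$ can be inserted, and the same cut then recovers the same remainder. The measure $W$ factorizes at a cut. By Eq. (3.2), the weight factorizes as $z(t^o)\,z_{\lambda t^o/3}(\tau)$.

For an integer $n\ge0$, call a remainder at $i$ *$n$-admissible* if $t^o$ has no thick block in $\mathcal A$ and

$$d(i)\le n,\qquad K_j(t^o)\le K_*\,2^{\,n+1+d(j)-d(i)}\quad\text{for all }j.\tag{4.6}$$

Let $N_n$ be the total weight of these remainders, summed over $i$ and over the three types. Let $w_{\rm thick}$ be the weight of paths with a thick block in $\mathcal A$. Let $w_{\rm thin}$ be the weight of paths which visit $\mathcal A$ but have no thick block there.

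*Upper bound on $w_{\rm thin}$.* For a path counted in $w_{\rm thin}$, we maximize $2^{-d(j)}K_j(t)$ over $j$. This is the point-picking device familiar from geometric analysis.

Suppose first that the maximum is at most $K_*$. Take any visited $i\in\mathcal A$. Since $\|x\|\ge3\ell$, the path also visits $\Gamma_i$, so a cut of the second or third type applies. Its remainder is $0$-admissible. All possible removed pieces together have weight at most $G(v,v')\le C\Lambda$, because $\|v-v'\|\ge\ell$.

Otherwise, let $i$ be a maximizer and define $n$ by $K_*2^n<K_i(t)\le K_*2^{n+1}$. Then $n\ge d(i)$, and the cut of the first type leaves an $n$-admissible remainder. The removed piece carries all the local time in $B_i$. By Eq. (4.4), such pieces have weight at most $C\Lambda e^{-2^n}$.

The two cases give

$$w_{\rm thin}\le C\Lambda\sum_{n\ge0}e^{-2^n}N_n.\tag{4.7}$$

*Lower bound on $w_{\rm thick}$.* Take an $n$-admissible remainder at $i$, and put $d=d(i)$. Choose blocks $i=i_0,i_1,\dots,i_d\in\mathcal A$ with $\|i_{k+1}-i_k\|=1$ and $d(i_k)=d-k$. Between $v$ and $v'$ insert a chain of $2d+1$ paths, good at $i_0,\dots,i_d,\dots,i_0$ in turn. Each junction may be any site of the block at which the next path is good. The insertion makes $i_d$ thick.

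Within distance $2$ of $i_k$, Eq. (4.6) gives $K_j(t^o)\le K_*2^{n+3-k}$. The sum of these bounds along the chain is at most $32K_*2^n$. Earlier paths of the chain add at most $10L$ to any $K_j$. We may therefore apply Eqs. (3.2) and (4.5) to each path in succession.

Summation over a junction site gives a factor $\ell^2$. It also overcounts the concatenated path by the Lebesgue measure of the possible junction times, which is at most $\ell^2$ by Eq. (4.2). The inserted paths thus have total weight at least

$$c^{\,n+1}\exp(-32L\varepsilon K_*2^n).$$

Now fix $\varepsilon$ so small that $32L\varepsilon K_*\le\frac12$. This is possible because $\varepsilon\Lambda\to0$ as $\varepsilon\to0$.

Finally, we count how often a given path is produced. Choose one of its thick blocks $j\in\mathcal A$. It was not thick for $t^o$, so the insertion entered $B_j^{(2)}$, and hence $\|i-j\|\le n+4$. The remainder is determined by $i$ and the type of cut. Therefore

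$$c^{\,n+1}e^{-2^{n-1}}N_n\le3(2n+9)^2\,w_{\rm thick}.\tag{4.8}$$

Substituting this into Eq. (4.7) gives a convergent series. So $w_{\rm thin}\le Cw_{\rm thick}$, which proves Eq. (4.3). From here on $\varepsilon$ is an absolute constant.

## V. STRONG-WEAK-COUPLING DUALITY

We start with a geometric fact, which is a form of Aizenman's crossing argument [6]. Write $x\times y=x_1y_2-x_2y_1$. If $\gamma$ and $\gamma'$ are the sets of sites of lattice paths from $0$ to $x$ and from $0$ to $y$, then their difference set satisfies

$$\#(\gamma-\gamma')\ge|x\times y|.\tag{5.1}$$

Indeed, let $x\times y\ne0$ and continue the paths periodically, with periods $x$ and $y$. They stay at bounded distance from two nonparallel lines, so they meet after any relative lattice translation. Hence $\gamma-\gamma'$ meets each of the $|x\times y|$ cosets of $\mathbb Zx+\mathbb Zy$.

*In the domain (2.11), for $\lambda\le\varepsilon$ and $\|x\|,\|y\|\ge3\ell$,*

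$$\sum_a|U_4(0,x,a,a+y)|\ge c\,|x\times y|\,G(x)G(y).\tag{5.2}$$

To prove it, take independent walks from $0$ to $x$ and from $0$ to $y$, marking the second by primes. Eq. (5.1) gives $4\ell^2\,\#(\mathcal H-\mathcal H')\ge|x\times y|$. A point $j$ belongs to $\mathcal H-\mathcal H'$ when $\mathcal H$ meets $\mathcal H'+j$. We apply Eq. (4.3) to each walk in turn, conditionally on the other, and sum over $j$. This gives

$$\ell^2\,\mathbb E\,\#(\mathcal T-\mathcal T')\ge c\,|x\times y|.\tag{5.3}$$

Let $i\in\mathcal T$ and $i'\in\mathcal T'$, with corresponding good local times $\tau\le t$ and $\tau'\le t'$. The function $I(a)=\frac\lambda2\sum_w\tau_w\tau'_{w-a}$ is supported within sup-distance $5\ell$ of $\ell(i-i')$. By Eq. (4.2),

$$\sum_aI(a)\ge\frac{\lambda\ell^4}2,\qquad\sum_aI(a)^2\le\frac{\lambda^2}4\sqrt{E(\tau)E(\tau')}\le\frac{L\lambda^2\ell^6}4.$$

Since $1-e^{-I}\ge I/L-I^2/2L^2$, we get $\sum_a(1-e^{-I(a)})\ge\lambda\ell^4/4L\ge c\ell^2$. Each $a$ is counted for a bounded number of differences $i-i'$. Eqs. (3.4) and (5.3) now prove Eq. (5.2).

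Eq. (5.2) involves the first moment of $G$, whereas $g$ involves the second. To compare them, combine Eq. (5.2) with the bound $|U_4(0,x,a,a+y)|\le2G(a)G(x-y-a)$ from (a):

$$|x\times y|\,G(x)G(y)\le C\,(G*G)(x-y).\tag{5.4}$$

Take $y=(0,n)$ with $n\ge3\ell$, multiply by $\cosh kx_1$, and sum over $x$. For $0\le k<m$ this gives

$$nG(y)\sum_{\|x\|\ge3\ell}|x_1|\,G(x)\cosh kx_1\le C\chi(k)^2.$$

By Eq. (2.12) we have $m\ell\le C$. The same equation shows that the sum on the left is at least $c\ell^3$, and that the omitted terms add up to at most $C\ell^3$. So the restriction on $x$ may be dropped, and

$$nG(y)\,\chi'(k)\le C\chi(k)^2.$$

Divide by $\chi(k)^2$ and integrate from $0$ to $m$, where $1/\chi(k)$ tends to zero. With (c), we obtain

$$G(y)\le\frac{Cm\chi}{\|y\|}\qquad\text{for all }\|y\|\ge3\ell.\tag{5.5}$$

By Eq. (2.12) again, the sites with $\|y\|<3\ell$ contribute at most $C\ell^2$ to $\chi$, and the others contribute at least $c\ell^2$. The latter therefore carry a fixed fraction of $\chi$. By Eq. (5.5), those among them with $\|y\|\le\delta/m$ carry at most $C\delta\chi$. Choosing $\delta$ small, we conclude that

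$$\sum_{\|y\|\ge3\ell}|y|\,G(y)\ge c\chi/m\ge c\chi\xi.\tag{5.6}$$

Now sum Eq. (5.2) over $x$ and $y$. The function $G$ is invariant under the rotation $y\to y^\perp$ through a right angle, and $|x\times y|+|x\times y^\perp|\ge|x||y|$. Eq. (5.6) gives $\sum|U_4|\ge c\chi^2\xi^2$, that is, $g\ge c$. Together with Eq. (2.10), this shows that

$$g\ge c\min(1,\lambda\xi^2)\qquad\text{for }\lambda\le\varepsilon,\quad\nu\ge-\nu_0,\quad\chi<\infty.\tag{5.7}$$

Letting $\lambda\to0$ with $\lambda\xi^2\to u$ completes the proof of Eq. (1.1).

On the strong branch the argument is shorter, and its main ingredient is already in Ref. [6]. Each current in Eq. (2.4) contains a path joining its sources, and a common site of the two paths connects all four sources. By Eq. (5.1),

$$\sum_a|U_4(0,x,a,a+y)|\ge2\max(1,|x\times y|)\,G(x)G(y).$$

In particular $g\ge2/\xi^2$. For $J\ge J_c/2$, the derivation of Eqs. (5.4)–(5.6) applies with $\ell=1$ and gives $g\ge c$. For $J\le J_c/2$ the correlation length is bounded. With Eqs. (2.3) and (2.7) we find

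$$c\,\frac{1+u}u\le g_2(u)\le C\,\frac{1+u}u.\tag{5.8}$$

Multiplying Eqs. (1.1) and (5.8) proves the duality relation (1.2). In terms of the KW variable of Eq. (2.3), the two branches obey

$$cs\le g_1\le Cs,\qquad\frac cs\le g_2\le\frac Cs,\qquad0<s<1.\tag{5.9}$$

## VI. CONCLUDING REMARKS

The series of Ref. [2] describe the $S$-duality near $s=0$. Eq. (5.9) shows that their leading terms give the correct order of magnitude on the whole interval $0<s<1$. Up to bounded factors, the two branches are exchanged by the KW substitution $s\to1/s$.

The essential new fact is the lower bound in Eq. (1.1) at large $u$. The trajectory of the continuous model cannot return to the Gaussian point, and all of its infrared limit points lie in $[c,32\pi]$. Eqs. (2.6) and (5.6) also give $c\le m\xi\le1$ near the critical point, so hyperscaling holds with either the second-moment or the exponential correlation length.

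The constant $c$ has not been computed. We have not proved that $g_1(u)$ is monotone, that it converges as $u\to\infty$, or that its limit equals the Ising value. These properties, together with monotonicity of $g_2$, would be needed to make $f$ a single-valued involution with a fixed point.

## REFERENCES

[1] G. Jug and B. N. Shalaev, J. Phys. A **32**, 7249 (1999); cond-mat/9908068.

[2] B. N. Shalaev, cond-mat/0110205.

[3] P. Calabrese, M. Caselle, A. Celi, A. Pelissetto and E. Vicari, J. Phys. A **33**, 8155 (2000); hep-th/0005254, and references therein.

[4] J. Glimm and A. Jaffe, Ann. Inst. H. Poincaré A **22**, 97 (1975).

[5] D. Brydges, J. Fröhlich and A. Sokal, Commun. Math. Phys. **91**, 117 and 141 (1983).

[6] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982); see also arXiv:2112.04248.

[7] M. Aizenman, H. Duminil-Copin, V. Tassion and S. Warzel, Invent. Math. **216**, 661 (2019).

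[8] T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo, arXiv:2211.00319.

[9] OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (2026), github.com/openai/math.

[10] R. Fernández, J. Fröhlich and A. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory* (Springer, 1992).

[11] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

[12] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); A. Sokal, Ann. Inst. H. Poincaré A **37**, 317 (1982).

[13] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977); G. C. Hegerfeldt, Commun. Math. Phys. **57**, 259 (1977).

[14] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

[15] J. Glimm, A. Jaffe and T. Spencer, Commun. Math. Phys. **45**, 203 (1975).

[16] F. Guerra, L. Rosen and B. Simon, Ann. Math. **101**, 111 (1975); Ann. Inst. H. Poincaré A **25**, 231 (1976).

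[17] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[18] B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory* (Princeton, 1974); N. Barashkov, T. S. Gunaratnam and M. Hofstetter, arXiv:2207.13673.

[19] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982).

[20] D. Krachun, C. Panagiotis and R. Panis, *Scaling limit of the cluster size distribution for the random current measure on the complete graph*, Electron. J. Probab. **29** (2024).

[21] C. Benassi and D. Ueltschi, Commun. Math. Phys. **374**, 525 (2020); B. Lees and L. Taggi, Commun. Math. Phys. **376**, 487 (2020).

[22] S. R. S. Varadhan, appendix to K. Symanzik, in *Local Quantum Theory*, ed. R. Jost (Academic Press, 1969).
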